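\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\lo}{length}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\title{\textbf{N\'eron lattices and the Picard functor\\ of models of abelian varieties}}
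\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K$ be a complete discretely valued field whose residue field is algebraically closed of characteristic $p>0$. Raynaud proved that the Picard functor of a regular model of a pointed curve over $K$ has the same identity component as the N\'eron model of the Jacobian. For a regular compactification $X$ of the N\'eron model of an abelian variety, the analogous statement holds on integral points, by theorems of P\'epin and Suzuki.

We show that it fails on tangent spaces, over every such field $K$. For an abelian variety with potentially totally toric reduction, we compute $H^1(X,\cO_X)$ by Galois cohomology, for every model $X$ which is regular or sufficiently blown up. We obtain a formula for the index of the Lie algebra of the dual N\'eron model in this lattice. The index is trivial for all abelian varieties with totally toric reduction over a given Galois extension if and only if the wild inertia group of the extension is cyclic. As a consequence, some N\'eron models cannot be embedded in the N\'eron model of the Jacobian of any pointed curve.
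\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a complete discretely valued field, with ring of integers $R$, whose residue field $k$ is algebraically closed of characteristic $p>0$. Let $X_K$ be a smooth projective geometrically connected variety with a $K$-rational point. The vector space $H^1(X_K,\cO)$ is the tangent space of $\Pic_{X_K/K}$. When this Picard scheme is smooth, the space contains two kinds of lattices. One is the Lie algebra of the N\'eron model of $\Pic^0_{X_K/K}$. The others are the modules $H^1(X,\cO_X)$, where $X$ is a proper flat normal model of $X_K$.

Suppose first that $X_K$ is a curve and that $X$ is regular. Raynaud proved that $\Pic^0_{X/R}$ is the identity component of the N\'eron model $J$ of the Jacobian (\cite{R1} 8, \cite{BLR} 9.5/4). In particular,
$$H^1(X,\cO_X)=\Lie(J).$$
For curves without rational points the two modules can differ; their comparison is due to Liu, Lorenzini and Raynaud \cite{LLR}, and was pursued in \cite{BT}.

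Suppose now that $X_K=A_K$ is an abelian variety. Let $A$ and $A'$ be the N\'eron models of $A_K$ and of its dual $A'_K$. For a locally factorial compactification $X$ of $A$, P\'epin showed in \cite{P1} that the equality
$$\Pic^\tau_{X/R}(R)=(A')^0(R)$$
is equivalent to Grothendieck's conjecture on the duality of component groups. The conjecture has since been proved by Suzuki \cite{Su}. So Raynaud's description holds for abelian varieties on $R$-points. To recover the \emph{scheme} $A'$, P\'epin takes the closure $P$ of $A'_K$ in $\Pic_{X/R}$ and applies a group smoothening to it (see \cite{P2} and the end of section 3 of \cite{P1}). For general varieties, Picard schemes have been known to behave badly at $p$ at least since \cite{R2}. One could still hope that abelian varieties behave like curves, so that the smoothening is unnecessary on a regular model. This article shows that they do not, and measures the difference.

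In section \ref{s2}, we consider the union $\cH(X_K)$ of the lattices $H^1(X,\cO_X)$. It is computed by any regular model. Assume that $A_K$ acquires totally toric reduction over a Galois extension $L/K$, with group $G$ and ring of integers $R_L$, and let $\Lambda$ be its period lattice. We prove that
$$\cH(A_K)=\big\{v\in\Hom_G(\Lambda,R_L)\ :\ v_*:H^1(H,\Lambda)\to H^1(H,R_L)\textrm{ is zero for all }H\subseteq G\big\}$$
(Theorem \ref{lattice}).

In section \ref{s3}, we compare this lattice with $\Lie(A')$. It contains $\Lie(A')$, and the length $\delta(A_K)$ of the quotient is
$$\delta(A_K)=\tfrac12\,a(Q)-\nu(Q).$$
Here $Q$ is a coflasque lattice containing $\Lambda$ with permutation quotient, $a$ is the Artin conductor, and $\nu$ is the valuation of a resolvent (Theorem \ref{index}). If $\delta(A_K)\neq0$, then $P$ is not smooth and $H^2(X,\cO_X)$ has torsion, for every regular or sufficiently fine model $X$. The number $\delta(A_K)$ also answers a question which makes no mention of models of $A_K$: it vanishes if and only if $A'$ has an unramified homomorphism to the N\'eron model of the Jacobian of a pointed curve (Theorem \ref{jac}).

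In section \ref{s4}, we treat the quotient $(\Res_{L/K}E_L)/E_K$, where $G\simeq(\bbZ/p)^2$ and $E_K$ is an elliptic curve with multiplicative or good ordinary reduction. The equality $\cH(A_K)=\Lie(A')$ always fails for it (Theorem \ref{example}). When $K$ has characteristic $p$, the defect is unbounded in the fixed dimension $p^2-1$. We conclude that $\delta$ vanishes for all abelian varieties with totally toric reduction over $L$ \emph{if and only if the wild inertia group of $L/K$ is cyclic} (Corollary \ref{iff}).

The method combines known tools. Coflasque lattices come from the work of Endo--Miyata \cite{EM} and Colliot-Th\'el\`ene--Sansuc \cite{CS} on the rationality of tori. The conductor formula for tori is due to Chai--Yu and de Shalit \cite{CY}. The groups $H^1(G,R_L)$ were computed for cyclic $G$ by Sen \cite{Sen}, and appear in Zimmermann's study of wild elliptic fibers \cite{Zi}.

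Two larger questions are not settled here. We do not construct regular models of abelian varieties, and our proofs do not need them. We also do not compute $\cH(A_K)$ for arbitrary reduction. In particular, we do not know whether cyclic wild inertia implies $\cH(A_K)=\Lie(A')$ for every abelian variety.

\section{The Picard lattice and Galois cohomology}\label{s2}

The notation $K$, $R$, $k$, $p$ is kept throughout, and $\pi$ is a uniformizer of $R$. A \emph{pointed variety} is a smooth projective geometrically connected scheme over $K$ with a rational point. \textbf{All its models are assumed proper, flat and normal.} The same terms are used over finite extensions of $K$.

\subsection{A canonical lattice computed on regular models}\label{s21}

Let $X$ be a model of a pointed variety $X_K$. If a model $X'$ dominates $X$, then $H^1(X,\cO)\to H^1(X',\cO)$ is injective, because $X$ is normal. By N\'eron's smoothening, one can choose $X'$ with a component of multiplicity one in its special fiber. Then $X'$ is cohomologically flat (\cite{R1} 7.2.1), that is, $H^1(X',\cO)$ is torsion free. Hence \emph{$H^1(X,\cO)$ is a lattice in $H^1(X_K,\cO)$}.

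\begin{Def}
The \emph{Picard lattice} $\cH(X_K)\subseteq H^1(X_K,\cO)$ is the filtered union of the modules $H^1(X,\cO)$, where $X$ runs through the models of $X_K$.
\end{Def}

A morphism $f:Z_K\to X_K$ extends to suitable models, so $f^*\cH(X_K)\subseteq\cH(Z_K)$.

\begin{Prop}\label{regular}
If $X$ is a regular model of $X_K$, then $H^1(X,\cO)=\cH(X_K)$.
\end{Prop}

\begin{proof}
Let $h:X'\to X$ be a morphism of models and let $v\in H^1(X',\cO)$. The support $S$ of $R^1h_*\cO$ lies in $X_k$. It has codimension at least $3$ in $X$, because two-dimensional regular local rings have rational singularities (\cite{Lip} 1.2). Put $U=X-S$. Then $H^1(h^{-1}U,\cO)=H^1(U,\cO)$, so $v$ comes from $H^1(U,\cO)$.

Put $\cF=\cO_X[1/\pi]/\cO_X$. The obstruction to $v\in H^1(X,\cO)$ is the image of $v$ in $H^1(X,\cF)$, and this image vanishes in $H^1(U,\cF)$. The sheaf $\cF$ is the direct limit of the sheaves $\cO_X/\pi^n$, which have depth at least $2$ along $S$. Hence $H^1_S(X,\cF)=0$, and the obstruction is zero.
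\end{proof}

For a pointed curve $C_K$ whose Jacobian has N\'eron model $J$, Raynaud's theorem therefore gives
\begin{equation}\label{curves}
\cH(C_K)=\Lie(J).
\end{equation}

\subsection{The case of potentially toric reduction}\label{s22}

Let $L/K$ be a finite Galois extension, with group $G$ and ring of integers $R_L$. Let $A_K$ be an abelian variety such that $A_L$ has totally toric reduction.

\paragraph{Uniformization.} (\cite{BL1}, \cite{BX} 1--2)
There are a $K$-torus $T$ split by $L$, and a $G$-stable lattice $\Lambda\subset T(L)$, such that $A_L=T_L/\Lambda$ as rigid analytic groups with $G$-action. The covering $T_L\to A_L$ splits over the members of a finite affinoid cover. Pushing it out along homomorphisms $\Lambda\to\bbG_m$ gives the uniformization $T'\to A'_K$, where $T'$ is the torus with character group $\Lambda$. Pushing it out along homomorphisms $\Lambda\to\bbG_a$ gives the corresponding identification of tangent spaces
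$$H^1(A_K,\cO)=\Lie(A'_K)=\Lie(T')=\Hom_G(\Lambda,L).$$

\paragraph{The boundary map.}
Let $H$ be a subgroup of $G$ and let $a\in A_K(L^H)$. The fiber of $T(L)\to A_K(L)$ over $a$ is an $H$-equivariant $\Lambda$-torsor. Taking its class defines
$$\partial:A_K(L^H)\to H^1(H,\Lambda).$$
The finite extensions of $K$ have trivial Brauer group. Hence $L^\times$ and $T(L)$ are cohomologically trivial (\cite{Se1} IX, Theorems 8 and 9), and \emph{$\partial$ is surjective}.

\begin{Th}\label{lattice}
An element $v\in\Hom_G(\Lambda,L)$ belongs to $\cH(A_K)$ if and only if it satisfies the following condition:
\begin{itemize}
\item[$(*)$] $v(\Lambda)\subseteq R_L$, and $v_*:H^1(H,\Lambda)\to H^1(H,R_L)$ is zero for every subgroup $H\subseteq G$.
\end{itemize}
\end{Th}

In particular $\cH(A_K)$ is finitely generated. With Proposition \ref{regular}, this gives:

\begin{Cor}\label{fine}
There is a model $X_0$ of $A_K$ such that $H^1(X,\cO)$ is the set of $v$ satisfying $(*)$, for every model $X$ which is regular or which dominates $X_0$.
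\end{Cor}

The necessity of $(*)$ will also be needed for curves mapping to $A_K$, so we work in this generality. Let $(Z_K,z_0)$ be a pointed variety and let $f:Z_K\to A_K$ be a morphism with $f(z_0)=0$. For a model $Y$ of $Z_L$ over $R_L$, write $\widehat Y$ for its completion along the special fiber $Y_k$. We call $Y$ \emph{adapted} if it is projective, the action of $G$ extends to $Y$, and the pull-back of $T_L\to A_L$ splits over the generic fibers of the members of an open cover of $\widehat Y$.

Every model of $Z_L$ is dominated by an adapted one. Indeed, it is dominated by a projective one. After a blow-up in the special fiber, any given finite affinoid cover comes from a formal open cover (\cite{BL2} 4.4). One then normalizes the closure of $Z_L$ in the product of the $G$-conjugates of this model.

Let $Y$ be adapted. Then $Y/G$ is a model of $Z_K$. As $\widehat Y$ is normal, each of its open subsets has the same connected components as its generic fiber. So the local sections of the pulled-back covering form a $G$-equivariant torsor $\cP$ under the constant sheaf $\Lambda$ on $\widehat Y$. For $w\in\Hom(\Lambda,R_L)$, the push-out $w_*\cP$ is an $\cO_{\widehat Y}$-torsor. Its class in
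$$H^1(\widehat Y,\cO)=H^1(Y,\cO)\subset H^1(Z_L,\cO)$$
is $f^*w$. If $w$ is $G$-equivariant, so is $w_*\cP$.

\begin{Lem}\label{necessary}
Assume that:
\begin{enumerate}
\item for every nonzero $\varphi:\Lambda\to\bbF_p$, the associated $\bbF_p$-covering of $A_L$ does not split over $Z_L$;
\item for every subgroup $H\subseteq G$, the map $\partial\circ f:Z_K(L^H)\to H^1(H,\Lambda)$ is surjective.
\end{enumerate}
If $v\in\Hom_G(\Lambda,L)$ and $f^*v\in\cH(Z_K)$, then $v$ satisfies $(*)$.
\end{Lem}

\begin{proof}
Choose an adapted model $Y$ such that $f^*v\in H^1(Y/G,\cO)$.

\underline{The values of $v$ are integral.}
Consider the map $f^*:\Hom(\Lambda,R_L)\to H^1(Y,\cO)$. Reducing it modulo the maximal ideal and restricting to $Y_k$, we get the composite
$$\Hom(\Lambda,\bbF_p)\otimes k\to H^1_{\textrm{\'et}}(Y_k,\bbF_p)\otimes k\to H^1(Y_k,\cO).$$
The first arrow is injective by assumption 1. By the Artin--Schreier sequence, $H^1_{\textrm{\'et}}(Y_k,\bbF_p)$ is the set of Frobenius-fixed vectors in $H^1(Y_k,\cO)$. Fixed vectors which are independent over $\bbF_p$ are independent over $k$, so the second arrow is injective too. Since $H^1(Y,\cO)$ is free, $f^*$ is an isomorphism from $\Hom(\Lambda,R_L)$ onto a direct summand. As $f^*v\in H^1(Y,\cO)$, we get $v\in\Hom(\Lambda,R_L)$.

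\underline{The maps $v_*$ vanish.}
Let $\cE$ be the pull-back to $\widehat Y$ of an $\cO_{Y/G}$-torsor with class $f^*v$. The equivariant torsors $v_*\cP$ and $\cE$ have the same class in $H^1(\widehat Y,\cO)$. So their difference has a global section. Since $H^0(\widehat Y,\cO)=R_L$, this difference is, as an equivariant torsor, the pull-back of a class $\epsilon\in H^1(G,R_L)$.

A point $z\in Z_K(L^H)$ extends to an $H$-equivariant section $\Spf R_L\to\widehat Y$. Along this section, $\cE$ is trivial as an $H$-equivariant torsor, because it comes from a torsor on $\Spf R_L^H$. The class of $v_*\cP$ along the section is $v_*(\partial f(z))$. Thus
$$v_*(\partial f(z))=\epsilon|_H\quad\in H^1(H,R_L).$$
Taking $H=G$ and $z=z_0$ gives $\epsilon=0$. We conclude by assumption 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
Take $Z_K=A_K$ and $f=\mathrm{id}$. Assumption 1 of the lemma holds because $T_L$ is connected, and assumption 2 is the surjectivity of $\partial$. So $(*)$ is necessary.

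Conversely, let $v$ satisfy $(*)$. Let $Y$ be an adapted model, and let $q:Y\to X:=Y/G$ be the quotient map. Let $U$ be an affine open subset of $\widehat X$ and put $B=\cO_{\widehat Y}(q^{-1}U)$, so that $B^G=\cO_{\widehat X}(U)$. The torsor $v_*\cP$ has a section over $q^{-1}U$. The obstruction to finding a $G$-invariant section is a class $o$ in the finite $B^G$-module $H^1(G,B)$.

We check that $o$ vanishes after completion at each closed point $x$ of $U$. Choose $y\in Y_k$ above $x$, and let $H$ be its stabilizer. By flatness of completion and Shapiro's lemma, the completion of $H^1(G,B)$ at $x$ is $H^1(H,\widehat\cO_{Y,y})$. The stalk $\cP_y$ is an $H$-equivariant $\Lambda$-torsor, with class $c_y\in H^1(H,\Lambda)$. The image of $o$ in $H^1(H,\widehat\cO_{Y,y})$ is that of $v_*(c_y)\in H^1(H,R_L)$, which is zero by $(*)$.

Therefore the $G$-invariant sections of $q_*(v_*\cP)$ form an $\cO_{\widehat X}$-torsor. Its class in $H^1(\widehat X,\cO)=H^1(X,\cO)$ pulls back to $v$ on $A_L$. As $H^1(A_K,\cO)$ injects into $H^1(A_L,\cO)$, this class is $v$.
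\end{proof}

\section{Comparison with the N\'eron lattice}\label{s3}

\subsection{N\'eron lattices of tori}\label{s31}

Let $N$ be a $G$-lattice. Let $T_N$ be the $K$-torus with character group $N$, and let $\cT_N$ be its N\'eron model, locally of finite type. The N\'eron model of the split torus $T_{N,L}$ has Lie algebra $\Hom(N,R_L)$. So the N\'eron mapping property gives $\Lie(\cT_N)\subseteq\Hom_G(N,R_L)$. Set
$$D(N):=\Hom_G(N,R_L)/\Lie(\cT_N).$$
This module of finite length is additive for direct sums. N\'eron models commute with Weil restriction (\cite{BLR} 7.6/6, 10.1/4). Hence, if $N$ is induced from an $H$-lattice $N_0$, then $D(N)$ is the module $D(N_0)$ attached to $L/L^H$. In particular, \emph{$D(N)=0$ for a permutation lattice}.

\paragraph{Conductors.}
Let $a(N)$ be the Artin conductor of $N\otimes\bbQ$. The theorem of Chai--Yu and de Shalit \cite{CY} states that
$$\frac1{|G|}\lo_{R_L}\frac{\Hom(N,R_L)}{R_L\otimes_R\Lie(\cT_N)}=\frac12\,a(N).$$
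Define
$$\nu(N):=\frac1{|G|}\lo_{R_L}\frac{\Hom(N,R_L)}{R_L\otimes_R\Hom_G(N,R_L)}.$$
This is the invariant written $\mathbf v$ in the wild McKay correspondence \cite{WY}. The extension $L/K$ is totally ramified, so subtraction gives
\begin{equation}\label{lengthD}
\lo_RD(N)=\tfrac12\,a(N)-\nu(N).
\end{equation}

\paragraph{Coflasque hulls.} (\cite{CS} 1)
A $G$-lattice $Q$ is \emph{coflasque} if $H^1(H,Q)=0$ for all subgroups $H$. By a \emph{coflasque hull} of $\Lambda$ we mean an exact sequence
$$0\to\Lambda\to Q\to\Pi\to0$$
with $Q$ coflasque and $\Pi$ a permutation lattice. Such a sequence exists. Indeed, $\Ext^1_G(\bbZ[G/H],\Lambda)=H^1(H,\Lambda)$, so there is an extension of a permutation lattice $\Pi$ by $\Lambda$ in which every class of every $H^1(H,\Lambda)$ dies. It is coflasque because $H^1(H,\Pi)=0$.

\subsection{The index formula}

\begin{Th}\label{index}
Let $A_K$ be an abelian variety with totally toric reduction over $L$, and let $Q$ be a coflasque hull of its period lattice $\Lambda$. Then $\Lie(A')\subseteq\cH(A_K)$, and
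$$\cH(A_K)/\Lie(A')\simeq D(Q).$$
In particular, the length $\delta(A_K)$ of this quotient is $\frac12a(Q)-\nu(Q)$.
\end{Th}

\begin{Cor}\label{cyclic}
The number $\delta(A_K)$ depends only on the stable birational class of the torus $T'$. It is zero if the wild inertia group of $L/K$ is cyclic.
\end{Cor}

\begin{proof}
If two tori are stably birational, their character groups embed in a common lattice with permutation quotients (\cite{CS} 1--2). An extension of permutation lattices splits, so a coflasque hull of the common lattice is a coflasque hull of both.

If the wild inertia group is cyclic, then all Sylow subgroups of $G$ are cyclic. For such a group, every coflasque lattice is a direct summand of a permutation lattice (\cite{EM}; see also \cite{CS} Proposition 2). So $D(Q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
\underline{The Picard lattice.}
We claim that the sequence
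\begin{equation}\label{seq}
0\to\Hom_G(\Pi,R_L)\to\Hom_G(Q,R_L)\to\cH(A_K)\to0
\end{equation}
is exact. If $v\in\Hom_G(\Lambda,R_L)$ extends to $Q$, it satisfies $(*)$ because $Q$ is coflasque. Conversely, write $\Pi=\bigoplus_i\bbZ[G/H_i]$. The extension $Q$ is given by classes $c_i\in H^1(H_i,\Lambda)$. The obstruction to extending $v$ is
$$(v_*c_i)_i\in\Ext^1_G(\Pi,R_L)=\bigoplus_iH^1(H_i,R_L),$$
which vanishes under $(*)$. The claim now follows from Theorem \ref{lattice}.

\underline{The N\'eron lattice.}
The uniformization identifies the formal completions of the identity components of $\cT_\Lambda$ and $A'$ (\cite{BX} 2.3). Hence $\Lie(A')=\Lie(\cT_\Lambda)$.

The morphism $T_Q\to T_\Lambda$ is a torsor under the induced torus $T_\Pi$, so it has a rational section by Hilbert's Theorem 90. The local ring of $\cT_\Lambda^0$ at the generic point of its special fiber is a discrete valuation ring, essentially smooth over $R$. By the N\'eron property of $\cT_Q$, the rational section extends to this ring, and thus to an open subset of $\cT_\Lambda$ meeting the special fiber. The homomorphism $\cT_{Q,k}\to\cT_{\Lambda,k}$ is then surjective on tangent spaces at one point, hence at the origin. By Nakayama's lemma, $\Lie(\cT_Q)\to\Lie(A')$ is surjective.

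Thus $\Lie(A')$ is the image of $\Lie(\cT_Q)$ under the surjection in (\ref{seq}). The kernel of that surjection is $\Hom_G(\Pi,R_L)=\Lie(\cT_\Pi)$, which is contained in $\Lie(\cT_Q)$. This gives the isomorphism. The formula for the length is (\ref{lengthD}).
\end{proof}

\begin{Rem}\label{relation}
Every $G$-lattice is the period lattice of a twisted form of a power of a Tate curve. Take for $\Lambda$ the lattice $Q$ in an exact sequence
$$0\to Q\to\bbZ[G]^d\to\bbZ[G]\to\bbZ\to0.$$
It is coflasque, since $H^1(H,Q)=\widehat H^{-1}(H,\bbZ)=0$. Applying $\Hom_G(-,R_L)$ gives a complex whose cohomology groups are $H^1(G,R_L)$ and $H^2(G,R_L)$, in the last two places. Applying $\Hom(-,R_L)$ gives an exact complex. Now $a$ is additive, and $\nu=a/2$ on permutation lattices. Comparing lengths, we find
$$\delta(A_K)=\lo_RH^2(G,R_L)-\lo_RH^1(G,R_L).$$
\end{Rem}

\subsection{Picard functors and Jacobians}

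The next proposition makes no assumption on the reduction. A model $X$ of $A_K$ is cohomologically flat (subsection \ref{s21}), so $\Pic_{X/R}$ is an algebraic space (\cite{BLR} 8.3/1). Let $P$ be the schematic closure of $A'_K$ in it.

\begin{Prop}\label{bad}
Let $A_K$ be an abelian variety of dimension $g$, and let $X$ be a model of $A_K$ such that $H^1(X,\cO)\not\subseteq\Lie(A')$. Then:
\begin{enumerate}
\item neither $P$ nor $\Pic_{X/R}$ is smooth along the unit section;
\item $\dim_kH^1(X_k,\cO)>g$, and $H^2(X,\cO)$ has nonzero torsion;
\item if $J$ is the N\'eron model of the Jacobian of a pointed curve, then no homomorphism $A'\to J$ is unramified. In particular, none is an immersion.
\end{enumerate}
\end{Prop}

\begin{proof}
1. The $R[\varepsilon]$-points of $\Pic_{X/R}$ lifting the unit section form the module $H^1(X,\cO)$. They factor through $P$, since $R[\varepsilon]$ is flat over $R$. Suppose that $P$ is smooth along the unit section. Choose an \'etale neighborhood $U$ of this section which is a smooth $R$-scheme. The map $U_K\to A'_K$ extends to $U\to A'$. Its tangent map gives $H^1(X,\cO)\subseteq\Lie(A')$, a contradiction. If $\Pic_{X/R}$ were smooth along the unit section, it would coincide with $P$ near this section.

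2. Put $n=\dim_kH^1(X_k,\cO)$. The completed local ring of $\Pic_{X/R}$ at the origin of the special fiber is a quotient of $R[[t_1,\ldots,t_n]]$. Its generic fiber has dimension $g$ along the unit section. If $n\leq g$, the ring must be $R[[t_1,\ldots,t_g]]$, which contradicts 1. The second assertion follows from the exact sequence
$$0\to H^1(X,\cO)\otimes k\to H^1(X_k,\cO)\to H^2(X,\cO)[\pi]\to0.$$

3. Let $C_K$ be the curve. By duality, every homomorphism $A'_K\to J_K$ is $f^*$ for a morphism $f:C_K\to A_K$. By (\ref{curves}), it maps $\cH(A_K)$ into $\Lie(J)$. Choose $v\in\cH(A_K)$ with $v\notin\Lie(A')$ and $\pi v\in\Lie(A')$. Then $\pi v$ is nonzero in $\Lie(A'_k)$ and maps to zero in $\Lie(J_k)$.
\end{proof}

In the potentially toric case, the last assertion has a converse. It shows that component groups can always be detected on a curve, whereas N\'eron lattices cannot.

\begin{Th}\label{jac}
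Let $A_K$ be a nonzero abelian variety with totally toric reduction over $L$. There is a pointed curve $f:C_K\hookrightarrow A_K$, whose Jacobian has N\'eron model $J$, such that:
\begin{enumerate}
\item the map of component groups $\Phi_{A'}\to\Phi_J$ is injective;
\item the inverse image of $\Lie(J)$ in $\Lie(A'_K)$ is $\cH(A_K)$.
\end{enumerate}
Consequently, $A'$ has an unramified homomorphism to the N\'eron model of the Jacobian of a pointed curve if and only if $\delta(A_K)=0$.
\end{Th}

\begin{proof}
For each subgroup $H$ and each $c\in H^1(H,\Lambda)$, choose a point of $A_K(L^H)$ with boundary $c$. Add the origin, and a lift in $A_K(K)$ of each element of $\Phi_A$. This gives finitely many closed points of $A_K$, with separable residue fields. By Bertini's theorem \cite{KA}, they lie on a smooth geometrically connected curve $C_K$ cut out by successive smooth ample divisors. (In dimension one, take $C_K=A_K$.)

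The map $\Phi_J\to\Phi_A$ induced by $f$ is surjective. Grothendieck's pairing is functorial, and it is perfect by \cite{Su}. This gives 1.

An ample divisor on a smooth connected projective variety of dimension at least $2$ is connected. So connected finite \'etale coverings of $A_L$ remain connected over $C_L$. Hence $f$ satisfies both assumptions of Lemma \ref{necessary}. If $f^*v$ belongs to $\Lie(J)=\cH(C_K)$, then $v$ satisfies $(*)$, and $v\in\cH(A_K)$ by Theorem \ref{lattice}. The other inclusion in 2 is the functoriality of $\cH$.

If $\delta(A_K)=0$, then 2 shows that $\Lie(A'_k)\to\Lie(J_k)$ is injective, so $A'\to J$ is unramified. If $\delta(A_K)\neq0$, Proposition \ref{bad} applies.
\end{proof}

\section{Some calculations for bicyclic extensions}\label{s4}

Let $L/K$ be a Galois extension with group $G\simeq(\bbZ/p)^2$. Such extensions exist for every $K$, by \cite{Se2}. Let $b\geq1$ be the smallest ramification break of $G$. If $K$ has characteristic $p$, then $b$ can be any positive integer prime to $p$: take the equations $y^p-y=\pi^{-b}$ and $z^p-z=\lambda\pi^{-b}$, with $\lambda\in k-\bbF_p$. For an integer $n\geq0$, put
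$$\theta(n):=n-\lfloor n/p\rfloor=\lfloor(p-1)(n+1)/p\rfloor.$$
This is the number of integers in $[0,n]$ which are prime to $p$.

\begin{Th}\label{example}
Let $E_K$ be an elliptic curve with multiplicative or good ordinary reduction, and let
$$A_K:=(\Res_{L/K}E_L)/E_K,$$
an abelian variety of dimension $p^2-1$. Then $\cH(A_K)\not\subseteq\Lie(A')$. Hence the conclusions of Proposition \ref{bad} hold for every model of $A_K$ which is regular or which dominates a certain fixed model.

If $E_K$ has multiplicative reduction, then more precisely
$$0<\theta(b)-\theta(\lfloor b/p\rfloor)\leq\delta(A_K)\leq\theta(b).$$
\end{Th}

For example, $\delta(A_K)=1$ when $b=1$. In general, $\delta(A_K)\geq(1-1/p)^2b-1$.

\begin{Cor}\label{iff}
Let $M/K$ be any finite Galois extension. The following are equivalent:
\begin{enumerate}
\item $\cH(A_K)=\Lie(A')$ for every abelian variety $A_K$ with totally toric reduction over $M$;
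\item the wild inertia group of $M/K$ is cyclic.
\end{enumerate}
\end{Cor}

\begin{proof}
Corollary \ref{cyclic} shows that 2 implies 1. Suppose that the wild inertia group $W$ is not cyclic. Then it has a quotient $(\bbZ/p)^2$. Theorem \ref{example} gives an abelian variety $B$ over $M^W$, with totally toric reduction over $M$, such that $\delta(B)\neq0$. Let $Q_0$ be a coflasque hull of its period lattice, as a $W$-lattice. Put $A_K=\Res_{M^W/K}B$. By Mackey's formula and Shapiro's lemma, the lattice $Q$ induced from $Q_0$ is a coflasque hull of the period lattice of $A_K$. Since $D(Q)=D(Q_0)\neq0$, Theorem \ref{index} gives $\delta(A_K)\neq0$.
\end{proof}

The proof of Theorem \ref{example} uses two lemmas. The first is classical (compare \cite{Sen}).

\begin{Lem}\label{sen}
Let $F/K$ be cyclic of degree $p$, with generator $\sigma$ and ramification break $m$. Let $\mathfrak m_F$ be the maximal ideal of its ring of integers $R_F$, and let $n\geq0$.
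\begin{enumerate}
\item $\Tr(\mathfrak m_F^n)=\pi^rR$, where $r=\lfloor(n+(p-1)(m+1))/p\rfloor$.
\item The image of $\mathfrak m_F^n\cap\ker\Tr$ in $R_F/(\sigma-1)R_F$ has length $\theta(m-n)$ if $n\leq m$, and is zero otherwise.
\end{enumerate}
\end{Lem}

\begin{proof}
Assertion 1 is \cite{Se1} V \S3, Lemma 4. Let $\varpi$ be a uniformizer of $F$. A nonzero element $x$ of trace zero is uniquely of the form $\sigma y-y$, with $y\in K\varpi+\cdots+K\varpi^{p-1}$. It lies in $(\sigma-1)R_F$ if and only if $y\in R_F$. The valuation of $y$ can be any integer prime to $p$, and $v_F(x)=v_F(y)+m$. So the valuations of such elements $x$ are exactly the integers not congruent to $m$ modulo $p$, and $x\in(\sigma-1)R_F$ if and only if $v_F(x)>m$. Counting these valuations in $[n,m]$ gives 2.
\end{proof}

By the Hasse--Arf theorem, the lower ramification breaks of $G$ are $b$ and $b+ps$, for an integer $s\geq0$. Choose a subgroup $H_1$ of order $p$ in the last nontrivial ramification group, and another subgroup $H_2$ of order $p$. Put $K_i=L^{H_i}$, and let $\sigma_i$ generate $G/H_i$. The ramification breaks of the four extensions of degree $p$ are as follows:
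$$L/K_1:\ b+ps,\qquad K_1/K:\ b,\qquad L/K_2:\ b,\qquad K_2/K:\ b+s.$$
Define two lattices
\begin{align*}
V&:=\{x\in R_L:\Tr_{L/K}x=0\},\\
V_0&:=\{x\in V:\Tr_{L/K_i}x\in(\sigma_i-1)R_{K_i}\textrm{ for }i=1,2\}.
\end{align*}

\begin{Lem}\label{count}
Put $t=\lo_R(R/\Tr_{L/K}R_L)$ and $u=\lfloor b/p\rfloor$. Then
$$0<\theta(b)-\theta(u)\leq t-\lo_R(V/V_0)\leq\theta(b).$$
\end{Lem}

\begin{proof}
Note that $b=\theta(b)+u$. By Lemma \ref{sen}, $\Tr_{L/K_2}R_L=\mathfrak m_{K_2}^{\theta(b)}$ and $\Tr_{L/K_1}R_L\subseteq\mathfrak m_{K_1}^{\theta(b)}$. Taking the trace once more, from $K_2$ to $K$, we get
$$t=\Big\lfloor\frac{\theta(b)+(p-1)(b+s+1)}p\Big\rfloor=\theta(b)+\theta(u+s).$$
The module $\Tr_{L/K_i}V$ is the set of elements of $\Tr_{L/K_i}R_L$ with trace zero in $K$. Let $e_i$ be the length of its image in $R_{K_i}/(\sigma_i-1)R_{K_i}$. Lemma \ref{sen} gives $e_2=\theta(u+s)$ and $e_1\leq\theta(u)$. As
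$$e_2\leq\lo_R(V/V_0)\leq e_1+e_2,$$
we obtain the two weak inequalities.

For the strict one, we check that $b$ is prime to $p$. The break of a cyclic extension of degree $p$ is divisible by $p$ only in the following case: $K$ has characteristic zero and contains $\mu_p$, and the extension is generated by a $p$-th root of a uniformizer. The break then has the largest possible value (\cite{FV} III 2). Now $b$ is the smallest break of a subextension of degree $p$. If $p$ divided $b$, all these subextensions would be of this kind. This is impossible, because the valuation modulo $p$ is not injective on the Kummer group of $L/K$, which has order $p^2$. Hence $b\geq pu+1$, and $\theta(b)=b-u>u\geq\theta(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
For $H\subseteq G$, put $N_H=\sum_{h\in H}h$. Let $\Lambda=\bbZ[G]/\bbZ N_G$, so that $A_L=E_L\otimes\Lambda$ with the diagonal action of $G$. The map $v\mapsto v(1)$ identifies $\Hom_G(\Lambda,R_L)$ with $V$.

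\underline{Condition $(*)$ defines $V_0$.}
We have $H^1(H,\Lambda)=H^2(H,\bbZ)=\Hom(H,\bbQ/\bbZ)$. Every character of $H$ extends to $G$, so it suffices to test $(*)$ for $H=G$. The group $H^1(G,\Lambda)$ is generated by the inflations of the two groups $H^1(G/H_i,\Lambda^{H_i})$. The lattice $\Lambda^{H_i}$ is the quotient of $\bbZ[G/H_i]$ by its norm element, with generator $N_{H_i}$. So $H^1(G/H_i,\Lambda^{H_i})$ is generated by the cocycle $\sigma_i\mapsto N_{H_i}$. Its image under $v$ is the cocycle $\sigma_i\mapsto\Tr_{L/K_i}v(1)$. Since inflation is injective on $H^1$, this image vanishes in $H^1(G,R_L)$ if and only if $\Tr_{L/K_i}v(1)\in(\sigma_i-1)R_{K_i}$.

\underline{Multiplicative reduction.}
Here $\Lambda$ is the period lattice, so $\cH(A_K)=V_0$ by Theorem \ref{lattice}. To locate $\Lie(A')$, we use \cite{LLR} 2.1(a). It states the following, for a homomorphism $\rho$ of smooth separated $R$-groups of finite type which is generically smooth and surjective on $R$-points: the Lie algebra of the group smoothening of $\ker\rho$ has colength in $\ker\Lie(\rho)$ equal to the length of the cokernel of $\Lie(\rho)$.

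Apply this to the norm $\Res_{R_L/R}\bbG_m\to\bbG_m$. It is surjective on $R$-points because $k$ is algebraically closed, and its tangent map is the trace. The smoothening of its kernel is the N\'eron model of the norm one torus, which is $T'$. Hence $\Lie(A')$ has colength $t$ in $V$, and
$$\delta(A_K)=t-\lo_R(V/V_0).$$
We conclude by Lemma \ref{count}.

\underline{Good ordinary reduction.}
Let $E/R$ be the elliptic curve extending $E_K$, and put $Y=E_{R_L}\otimes\Lambda$. There is a tower of \'etale isogenies $E_n\to E$ with kernels $\bbZ/p^n$. Its push-out along $\bbZ_p\to R$, formed modulo each power of $\pi$, is a class in $H^1(E,\cO)$. This class is a generator, by the Artin--Schreier sequence on $E_k$. We use it to identify $H^1(Y,\cO)$ with $\Hom(\Lambda,R_L)$, and $H^1(A_K,\cO)$ with $V\otimes K$.

The isogenies $E_{n,R_L}\otimes\Lambda\to Y$ form a $G$-equivariant pro-\'etale torsor $\cP$ under $\Lambda\otimes\bbZ_p$. For $v\in V_0$, its push-out $v_*\cP$ is an equivariant $\cO_{\widehat Y}$-torsor with class $v$. Let $y$ be a closed point of $Y_k$, with stabilizer $H$. The torsor $\cP$ splits over $\widehat\cO_{Y,y}$. Its sections define a class $c_y$ in $H^1(H,\Lambda\otimes\bbZ_p)$, which equals $H^1(H,\Lambda)$ because $H$ is a $p$-group. We have $v_*(c_y)=0$, so the second part of the proof of Theorem \ref{lattice} applies without change. It gives
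$$V_0\subseteq H^1(Y/G,\cO).$$

On the other hand, $A'_K$ is the kernel of the norm $\Res_{L/K}E_L\to E_K$. So $A'$ is the group smoothening of the kernel of $\Res_{R_L/R}E_{R_L}\to E$ (\cite{BLR} 7.1/6). The latter map is surjective on $R$-points. Indeed, it induces multiplication by $p^2$ on $E(k)$, the formal group of $E$ is isomorphic to $\widehat\bbG_m$, and the norm is surjective on principal units. By \cite{LLR} 2.1(a) again, $\Lie(A')$ has colength $t$ in $V$. By Lemma \ref{count}, $V_0$ has smaller colength, so it is not contained in $\Lie(A')$.

In both cases, the assertion on models follows from Proposition \ref{regular} and from the inclusions $H^1(X,\cO)\subseteq H^1(X',\cO)$ of subsection \ref{s21}.
\end{proof}

\end{document}
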